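\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\def\R{\mathbb{R}}
\def\Lup{\Lambda_{\uparrow}}
\def\Ldn{\Lambda^{\downarrow}}
\def\cC{\mathcal{C}}
\def\CP{\mathcal{CP}}
\def\CN{\mathbf{CN}}
\def\bA{\mathbf{A}}
\def\bD{\mathbf{D}}
\def\bS{\mathbf{S}}
\def\bZ{\mathbf{Z}}
\def\tX{\tilde{X}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cell}{Cell}

\begin{document}
\title{Interlevel persistence from Novikov complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher has associated a barcode to the Novikov complexes of an $\R$- or $S^1$-valued Morse function and of its negative, and has shown that it computes the homologies of the interlevel sets. We give a short proof of this theorem, and of the accompanying existence, stability and decomposition theorems, in their original generality. Passing from filtered subcomplexes to their quotients removes all infinite sums and reduces the comparison with interlevel sets to cellular homology. The doubly-orthogonal bases that define the barcode are obtained in one step from the linear algebra of two filtrations.
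\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{interlevel persistence module} of a function $f$, with coefficients in a field $\kappa$, consists of the homologies $H_k(f^{-1}([a,b]);\kappa)$ and the maps between them induced by inclusions of intervals. For tame real-valued functions it is described by a barcode \cite{CDM}, which carries the same information as extended persistence \cite{CEH}. For circle-valued functions one works on the infinite cyclic cover, as in \cite{BD},\cite{BH}.

Floer theory has filtered chain complexes but no interlevel sets. With this in mind, and building on \cite{UZ}, Usher \cite{U} constructed a barcode and a two-parameter persistence module $\mathbb{H}_k$ from purely algebraic data. His main comparison theorem says that for the Novikov complexes of an $\R$- or $S^1$-valued Morse function, $\mathbb{H}_k$ is the interlevel persistence module. Three algebraic theorems turn this into a statement about barcodes: the ``doubly-orthogonal bases'' that define the barcode exist, the barcode is stable, and it determines $\mathbb{H}_k$. We give short proofs of all four, using no result of \cite{U}.

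The proof of the comparison theorem in \cite[Section 9.5]{U} first reduces to regular values and then treats real- and circle-valued functions separately. In the second case, filtered Novikov complexes are compared with completed singular complexes of sublevel sets. This requires Pajitnov's equivariant chain equivalences, their passage to an inverse limit, and a description of their homotopy inverses \cite[Chapter XI]{Pa}. These maps are defined only up to homotopy, and must be compared with each other and with continuation maps. Usher's later paper \cite{U2}, on real-valued functions with boundary conditions, also uses the equivalences of \cite{Pa}.

Our starting point is that $\mathbb{H}_k$ can be computed from the \emph{quotients} of the Novikov complexes by their filtered subcomplexes. These quotients consist of finite sums. Each of them is the cellular complex of an explicit filtration of the cover by complements of ascending manifolds, and the continuation maps are induced by filtration-preserving diffeomorphisms. The theorem then follows from the naturality of cellular homology and from Mayer--Vietoris. No inverse limit or equivariant equivalence is needed, and one argument covers real- and circle-valued functions, and regular and critical endpoints. Cellular filtrations have long been used in Morse theory (see \cite[\S7]{Mil},\cite{Pa},\cite{AM}), and the use of relative groups is suggested by \cite{CEH},\cite{CDM}.

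The existence of doubly-orthogonal bases is proved in \cite[Section 5.3]{U} by a matrix reduction with five kinds of moves and a nested induction. The statement is essentially the Birkhoff--Grothendieck theorem for parabolic bundles on $\mathbb{P}^1$ with two marked points. In that form it has a shorter proof, by splitting off a maximal line subbundle \cite[Proposition 5.5]{CM}; see also \cite{SW} for a proof of the classical theorem using non-Archimedean norms. We instead apply the familiar construction of a basis adapted to two filtrations, equivariantly and over the ground field $\kappa$. This needs no matrices, extensions or induction on the rank. The subquotients involved appear in \cite{Bu} and in \cite[Proposition 5.7]{U}, where they serve to count bars. Our proof of stability adapts the triangular-matrix argument of Bjerkevik \cite{Bj}, in place of the interpolation and rectangle counting in \cite{U}.

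\subsection{Organization of the paper}
Section \ref{setup} gives the definitions and statements, and lists the three standard facts about gradient flows that we quote. Section \ref{fmpsec} proves existence of bases and stability. Section \ref{conesec} rewrites $\mathbb{H}_k$ in terms of quotients and decomposes it. Section \ref{isosec} proves the comparison theorem, Theorem \ref{iso}; from Sections \ref{fmpsec} and \ref{conesec} it uses only Section \ref{quotsec}. The appendix checks the signs needed for the version of that theorem which is phrased through Poincar\'e duality.

\section{The setup and the results}\label{setup}

Fix a field $\kappa$, used as the coefficients of all homology groups, and a finitely generated subgroup $\Gamma<\R$. Let $\Lambda_{\updownarrow}$ be the space of formal sums $\sum_{g\in\Gamma}c_gT^g$, $c_g\in\kappa$, in which only finitely many exponents from any bounded interval occur. The sums with exponents bounded below form a field $\Lup$, those with exponents bounded above form a field $\Ldn$, and the two intersect in the group algebra $\Lambda=\kappa[\Gamma]$. We write $\nu_{\uparrow}$ for the least exponent and $\nu^{\downarrow}$ for the greatest, with $\nu_{\uparrow}(0)=\infty$ and $\nu^{\downarrow}(0)=-\infty$. The definitions that follow are those of \cite{U}.

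\subsection{Filtered matched pairs}
A \textbf{normed $\Lup$-space} is a finite-dimensional $\Lup$-vector space with a function $\rho$ to $\R\cup\{-\infty\}$, equal to $-\infty$ exactly at $0$, such that
\[ \rho(\lambda x)=\rho(x)-\nu_{\uparrow}(\lambda),\qquad \rho(x+y)\leq\max\{\rho(x),\rho(y)\}. \]
A basis $\{x_i\}$ is \textbf{orthogonal} if $\rho(\sum\lambda_ix_i)=\max_i\rho(\lambda_ix_i)$ for all scalars $\lambda_i$. The definitions over $\Ldn$ are obtained by replacing $\nu_{\uparrow},-\infty,\leq,\max$ with $\nu^{\downarrow},\infty,\geq,\min$.

A \textbf{filtered matched pair} $\mathcal{P}$ consists of a finitely generated $\Lambda$-module $H$, normed spaces $(V_{\uparrow},\rho_{\uparrow})$ over $\Lup$ and $(V^{\downarrow},\rho^{\downarrow})$ over $\Ldn$, and $\Lambda$-linear maps $\phi_{\uparrow}\co H\to V_{\uparrow}$ and $\phi^{\downarrow}\co H\to V^{\downarrow}$ which induce isomorphisms $\Lup\otimes_{\Lambda}H\cong V_{\uparrow}$ and $\Ldn\otimes_{\Lambda}H\cong V^{\downarrow}$. Both maps have the torsion submodule $tH$ as kernel. So the functions
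\[ \alpha=\rho_{\uparrow}\circ\phi_{\uparrow},\qquad \beta=\rho^{\downarrow}\circ\phi^{\downarrow} \]
descend to $F=H/tH$ and are finite on $F\setminus\{0\}$. Multiplication by $T^g$ lowers each of them by $g$.

For $1\leq i\leq \operatorname{rank}F$, the \textbf{gap} $G_i(\mathcal{P})$ is the supremum of $\min_j(\beta(x_j)-\alpha(x_j))$ over independent $x_1,\ldots,x_i\in F$. A \textbf{doubly-orthogonal basis} is a subset $\{e_1,\ldots,e_d\}$ of $H$ which maps to a $\Lambda$-basis of $F$ and to orthogonal bases of $V_{\uparrow}$ and $V^{\downarrow}$. The \textbf{basis spectrum} $\Sigma(\mathcal{P})$ is the multiset of pairs $(a,b)=(\alpha(e_i),\beta(e_i))$, each taken modulo diagonal translation by $\Gamma$. (In \cite{U} such a pair is written $([a],b-a)$.)

\begin{theorem}[{\cite[Theorem 5.5]{U}}]\label{basis}
If $\Gamma$ is discrete, every filtered matched pair admits a doubly-orthogonal basis.
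\end{theorem}

\begin{theorem}[{\cite[Theorems 2.1 and 5.12]{U}}]\label{stab}
Let $\mathcal{P},\hat{\mathcal{P}}$ be filtered matched pairs with the same module $H$, such that $|\alpha-\hat{\alpha}|\leq\delta$ and $|\beta-\hat{\beta}|\leq\delta$ on $F\setminus\{0\}$. Then $|G_i(\mathcal{P})-G_i(\hat{\mathcal{P}})|\leq2\delta$ for all $i$. If both admit doubly-orthogonal bases, there is a bijection $\Sigma(\mathcal{P})\to\Sigma(\hat{\mathcal{P}})$ under which matched elements have representatives $(a,b)$, $(\hat{a},\hat{b})$ with $|a-\hat{a}|\leq\delta$ and $|b-\hat{b}|\leq\delta$.
\end{theorem}

The proof applies to any choice of bases, so the case $\delta=0$ shows that $\Sigma(\mathcal{P})$ is well-defined.

\subsection{Chain-level pairs and persistence modules}
A \textbf{Floer-type complex} over $\Lup$ is a chain complex $\cC_{\uparrow}$ whose terms are normed $\Lup$-spaces admitting orthogonal bases, with norm $\ell_{\uparrow}$ obeying $\ell_{\uparrow}\circ\partial\leq\ell_{\uparrow}$. Over $\Ldn$ one requires $\ell^{\downarrow}\circ\partial\geq\ell^{\downarrow}$. By \cite[Theorem 3.4 and Section 7]{UZ}, a Floer-type complex is an orthogonal direct sum of a complex with zero differential and of two-dimensional complexes $\langle y,\partial y\rangle$. When $\partial y$ has degree $k$, such a summand defines a \textbf{finite bar} of degree $k$, namely $[\ell_{\uparrow}(\partial y),\ell_{\uparrow}(y))$ or $(\ell^{\downarrow}(y),\ell^{\downarrow}(\partial y)]$, taken modulo $\Gamma$ and discarded if empty.

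A \textbf{chain-level filtered matched pair} $\CP$ consists of a complex $\cC$ of finitely generated free $\Lambda$-modules, Floer-type complexes $\cC_{\uparrow}$ over $\Lup$ and $\cC^{\downarrow}$ over $\Ldn$, and $\Lambda$-linear chain maps $\phi_{\uparrow}\co\cC\to\cC_{\uparrow}$ and $\phi^{\downarrow}\co\cC\to\cC^{\downarrow}$ whose coefficient extensions have homotopy inverses $\psi_{\uparrow}\co\cC_{\uparrow}\to\Lup\otimes_{\Lambda}\cC$ and $\psi^{\downarrow}\co\cC^{\downarrow}\to\Ldn\otimes_{\Lambda}\cC$. Its degree-$k$ homology is a filtered matched pair $\mathcal{H}_k(\CP)$, where $\rho_{\uparrow}$ is the infimum of $\ell_{\uparrow}$, and $\rho^{\downarrow}$ the supremum of $\ell^{\downarrow}$, over the cycles in a class. Put
\[ B=\cC^{\downarrow}\oplus\cC_{\uparrow},\qquad B_{s,t}=\{\ell^{\downarrow}\geq-s\}\oplus\{\ell_{\uparrow}\leq t\}\subset B. \]
The persistence module $\mathbb{H}_k(\CP)$ over $\R^2$ is defined by
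\begin{equation}\label{hkdef}
\mathbb{H}_k(\CP)_{s,t}=H_{k+1}\Cone\Big(B_{s,t}\xrightarrow{\;-\psi^{\downarrow}+\psi_{\uparrow}\;}\Lambda_{\updownarrow}\otimes_{\Lambda}\cC\Big),
\end{equation}
with structure maps induced by the inclusions $B_{s,t}\subset B_{s',t'}$ for $s\leq s'$, $t\leq t'$. For a product of intervals $R\subset\R^2$, let $\kappa_R$ be the persistence module that is $\kappa$ on $R$, with identity maps there, and is zero elsewhere.

\begin{theorem}[{\cite[Theorem 8.10]{U}}]\label{decomp}
If $\Gamma$ is discrete, $\mathbb{H}_k(\CP)$ is the direct sum of $\dim_{\kappa}tH_k(\cC)$ copies of $\kappa_{\R^2}$ and, for every $g\in\Gamma$, of:
\begin{itemize}
\item[(i)] $\kappa_{\R\times[a-g,b-g)}$ for each finite bar $[a,b)$ of $\cC_{\uparrow}$ of degree $k$;
\item[(ii)] $\kappa_{[g-b,g-a)\times\R}$ for each finite bar $(a,b]$ of $\cC^{\downarrow}$ of degree $k$;
\item[(iii)] $\kappa_{[g-b,\infty)\times[a-g,\infty)}$ for each $(a,b)\in\Sigma(\mathcal{H}_k(\CP))$;
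\item[(iv)] $\kappa_{(-\infty,g-b)\times(-\infty,a-g)}$ for each $(a,b)\in\Sigma(\mathcal{H}_{k+1}(\CP))$.
\end{itemize}
\end{theorem}

\subsection{Novikov complexes and the comparison theorem}\label{novsec}
Now let $\Gamma$ be discrete, and possibly trivial. Let $X$ be a closed smooth $n$-manifold and $\pi\co\tX\to X$ a regular covering with deck group $\Gamma$, whose elements we write as $T^g$. A \textbf{Morse pair of sign $\pm$} is a Morse function $h\co\tX\to\R$ with $h(T^gx)=h(x)\mp g$, together with a $\Gamma$-invariant Morse--Smale vector field $w$ that is gradient-like for $h$. The last condition means that $dh(w)>0$ away from the critical points, and that $w=\sum\pm x_i\partial_{x_i}$ in a chart around each of them. Since $\Gamma$ is discrete, $h$ is proper.

For a critical point $p$, let $|p|$ be its index, and let $\bD^w(p)$ and $\bA^w(p)$ be its descending and ascending manifolds for the flow of $-w$. These are embedded open disks. Orient the $\bD^w(p)$ invariantly; this coorients the $\bA^w(p)$. Let $\Delta_p$ be a small closed round ball about $p$ in $\bD^w(p)$. The \textbf{Novikov complex} $\CN(h,w)$ consists of the formal $\kappa$-linear combinations of critical points that have finitely many terms above each level of $h$. Its differential is the signed count of trajectories,
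\begin{equation}\label{novdiff}
\partial p=\sum_{|q|=|p|-1}\big(\partial\Delta_p\cdot\bA^w(q)\big)\,q.
\end{equation}
(With the outer normal first, these signs are those of \cite[Section A.2]{U}.) It is a complex over $\Lup$ for the sign $+$, and over $\Ldn$ for the sign $-$. The chains supported in $\{h\leq c\}$ form a subcomplex $\CN(h,w)^{\leq c}$.

We quote three standard facts. Write $\gamma(x)$ for the closure of the forward trajectory of $x$ under $-w$.
\begin{itemize}
\item[(M1)] \emph{Limits of trajectories are broken trajectories} \cite[Section 3.2]{AD}. Suppose that $x_m\to x$, $y_m\to y$ and $y_m\in\gamma(x_m)$. Then either $y\in\gamma(x)$, or $x\in\bA^w(q)$ for a critical point $q\neq y$ from which a possibly broken trajectory descends to $y$. In the latter case $h(q)>h(y)$, and $|q|>|y|$ if $y$ is critical. (As $h$ is proper, this takes place in a compact set.)
\item[(M2)] \emph{Continuation maps} \cite[Section 4.1.3]{Sc},\cite[Section 2.6]{Po}. Let $(h,w)$ and $(h',w')$ have the same sign. Let $\Psi$ be a diffeomorphism of $\tX$, equivariantly isotopic to the identity, with every $\Psi\bD^w(p)$ transverse to every $\bA^{w'}(q)$. (The flow of a generic path of vector fields from $-w$ to $-w'$ is an example.) Then
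\begin{equation}\label{cont}
\Phi_{w,w'}(p)=\sum_{|q|=|p|}\big(\Psi\bD^w(p)\cdot\bA^{w'}(q)\big)\,q
\end{equation}
defines a chain map $\CN(h,w)\to\CN(h',w')$. Its homotopy class is independent of $\Psi$, and $\Phi_{w',w''}\Phi_{w,w'}\simeq\Phi_{w,w''}$ and $\Phi_{w,w}\simeq1$.
\item[(M3)] \emph{Cell decompositions} \cite[Theorem 3.8]{Qin}. The descending manifolds of a Morse--Smale gradient-like field for a real-valued Morse function on $X$ are the open cells of a CW decomposition of $X$.\footnote{In \cite{Qin} the function is also assumed to be standard in the charts where the field is. By \cite[Theorem B]{Sm} this can be arranged without changing the field.}
\end{itemize}

Fix a Morse function $h_0\co X\to\R$, and let $v_0$ be the lift to $\tX$ of a Morse--Smale gradient-like field for it. The finite sums of zeros of $v_0$, with differential (\ref{novdiff}), form a complex $\cC$ of finitely generated free $\Lambda$-modules. Following Latour \cite{Lat}, choose a smooth function $\vartheta$ with $\vartheta(T^gx)=\vartheta(x)-g$ that is locally constant near the zeros of $v_0$. For large $N$, $(N\pi^*h_0\pm\vartheta,v_0)$ is a Morse pair of sign $\pm$, with Novikov complex $\Lup\otimes_{\Lambda}\cC$ or $\Ldn\otimes_{\Lambda}\cC$. Thus $v_0$, and likewise $-v_0$, can be used in (M2) with either sign.

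A Morse pair $(f,v)$ of sign $+$ now gives a chain-level filtered matched pair $\CP(f)$:
\[ \cC^{\downarrow}=\CN(-f,-v)\xleftarrow{\;\Phi_{v_0,-v}\;}\cC\xrightarrow{\;\Phi_{v_0,v}\;}\CN(f,v)=\cC_{\uparrow}. \]
Here $\ell_{\uparrow}$ is the maximum, and $\ell^{\downarrow}$ the minimum, of $f$ on the support of a chain. If $X$ is oriented or $\operatorname{char}\kappa=2$, there is a variant $\CP^{\vee}(f)$ whose left half is built from its right half by Poincar\'e duality. This is the pair called $\CP(\mathcal{CN}(\tilde{f};\xi))$ in \cite{U}, and we recall it in Appendix \ref{orsec}. The main theorem is the following.

\begin{theorem}[{\cite[Theorems 2.2 and 9.10]{U}}]\label{iso}
For all $k$ and all $s+t\geq0$ there are isomorphisms
\[ \mathbb{H}_k(\CP(f))_{s,t}\cong H_k(f^{-1}([-s,t]);\kappa) \]
which carry the structure maps to the maps induced by inclusion. The same holds for $\CP^{\vee}(f)$ whenever it is defined.
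\end{theorem}

Together, Theorems \ref{decomp} and \ref{iso} express the interlevel persistence of $f$ in terms of finite bars, basis spectra and torsion.

\section{Filtered matched pairs}\label{fmpsec}

\subsection{Doubly-orthogonal bases}

\begin{lemma}\label{finite}
If $\Gamma$ is discrete, then on $F\setminus\{0\}$ the function $\beta-\alpha$ takes only finitely many values above any given number.
\end{lemma}

\begin{proof}
Nonzero vectors in a normed space whose norms are distinct modulo $\Gamma$ are independent, since terms of distinct norms cannot sum to zero. So the values of $\alpha$, of $\beta$, and hence of $\beta-\alpha$ lie in finitely many cosets of $\Gamma$. It remains to bound $\beta-\alpha$ above when $\Gamma\neq\{0\}$.

As $\Lambda$ is a PID, $F$ has a basis $\{x_i\}$. Any two norms on a finite-dimensional space over a complete, nontrivially valued field are equivalent \cite[Chapter XII, Proposition 2.2]{Lang}. Comparing $e^{\rho_{\uparrow}}$ and $e^{-\rho^{\downarrow}}$ with the sup norms in this basis gives a constant $C$ such that, for $x=\sum\lambda_ix_i\in F$ and any $i$ with $\lambda_i\neq0$,
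\[ \alpha(x)\geq-\nu_{\uparrow}(\lambda_i)-C,\qquad \beta(x)\leq-\nu^{\downarrow}(\lambda_i)+C. \]
Since $\nu_{\uparrow}(\lambda_i)\leq\nu^{\downarrow}(\lambda_i)$, we get $\beta(x)-\alpha(x)\leq2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
For $(a,b)\in\R^2$ consider the $\kappa$-subspaces of $F$
\[ F_{a,b}=\{\alpha\leq a,\ \beta\geq b\},\qquad F'_{a,b}=\{\alpha<a,\ \beta\geq b\}+\{\alpha\leq a,\ \beta>b\}. \]
Choose sets $E_{a,b}\subset F_{a,b}$ lifting $\kappa$-bases of $F_{a,b}/F'_{a,b}$, in such a way that $T^gE_{a,b}=E_{a-g,b-g}$. This is possible because $\Gamma$ acts freely on $\R^2$. Each $e\in E_{a,b}$ has $(\alpha(e),\beta(e))=(a,b)$. Let $E$ be the union of the $E_{a,b}$.

\emph{The set $E$ spans $F$ over $\kappa$.} Let $x\neq0$ and $(a,b)=(\alpha(x),\beta(x))$. Modulo the span of $E_{a,b}$, the element $x$ lies in $F'_{a,b}$, and so is a sum of two elements that are zero or have a larger value of $\beta-\alpha$. By Lemma \ref{finite} we conclude by descending induction on that value.

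\emph{If $x=\sum_{e\in S}c_ee$, where $S\subset E$ is finite and nonempty and all $c_e\in\kappa^{\times}$, then}
\begin{equation}\label{adapted}
\alpha(x)=\max_{e\in S}\alpha(e),\qquad \beta(x)=\min_{e\in S}\beta(e).
\end{equation}
Let $a=\max_S\alpha$, and let $b$ be the least $\beta(e)$ among the $e\in S$ with $\alpha(e)=a$. Write $x=x_0+x_1+x_2$, where $x_0$ collects the terms from $E_{a,b}$, $x_1$ the other terms with $\alpha(e)=a$, and $x_2$ the terms with $\alpha(e)<a$. If $\alpha(x)<a$, then $x_0+x_1=x-x_2$ lies in $\{\alpha<a,\ \beta\geq b\}$, while $x_1$ lies in $\{\alpha\leq a,\ \beta>b\}$. Hence $x_0\in F'_{a,b}$, contrary to the choice of $E_{a,b}$. So $\alpha(x)=a$. The same argument with $(-\beta,-\alpha)$ in place of $(\alpha,\beta)$ gives the second formula.

In particular $x\neq0$, so $E$ is a $\kappa$-basis of $F$. Since $\Gamma$ permutes $E$ freely, representatives $e_1,\ldots,e_d$ of the orbits form a $\Lambda$-basis. By (\ref{adapted}) they satisfy both orthogonality identities for coefficients in $\Lambda$. The identities extend to coefficients in $\Lup$ or $\Ldn$, because truncating these series sufficiently far out changes neither side. Any lifts of the $e_i$ to $H$ form the required basis.
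\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{stab}]
The functions $\beta-\alpha$ and $\hat{\beta}-\hat{\alpha}$ differ by at most $2\delta$, and therefore so do the gaps.

Let $\{e_i\}$ and $\{\hat{e}_j\}$ be doubly-orthogonal bases for $\mathcal{P}$ and $\hat{\mathcal{P}}$, viewed in $F$. Denote their pairs of values by $(a_i,b_i)$ and $(\hat{a}_j,\hat{b}_j)$, and put $l_i=b_i-a_i$ and $\hat{l}_j=\hat{b}_j-\hat{a}_j$. Call $i$ and $j$ \emph{close} if $|a_i-g-\hat{a}_j|\leq\delta$ and $|b_i-g-\hat{b}_j|\leq\delta$ for some $g\in\Gamma$. Write $\hat{e}_j=\sum_iM_{ij}e_i$ and $e_i=\sum_jN_{ji}\hat{e}_j$, so that $MN=1$.

Suppose that $M_{ij}\neq0$ and $l_i\leq\hat{l}_j$, and let $T^g$ occur in $M_{ij}$. Orthogonality gives $a_i-g\leq\alpha(\hat{e}_j)\leq\hat{a}_j+\delta$ and $b_i-g\geq\beta(\hat{e}_j)\geq\hat{b}_j-\delta$. Therefore
\[ -\delta\leq b_i-g-\hat{b}_j\leq a_i-g-\hat{a}_j\leq\delta, \]
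and $i,j$ are close. By symmetry they are also close if $N_{ji}\neq0$ and $\hat{l}_j\leq l_i$.

Given a set $I$ of indices, let $J$ consist of those $j$ that are close to some $i\in I$. If $i,i'\in I$ and $l_i\leq l_{i'}$, then every $j$ has $l_i\leq\hat{l}_j$ or $\hat{l}_j\leq l_{i'}$. So $M_{ij}N_{ji'}=0$ unless $j\in J$, and the $(i,i')$ entry of the product of submatrices $M_{I,J}N_{J,I}$ equals that of $MN=1$. When $I$ is ordered by the $l_i$, this product is thus triangular with ones on the diagonal. It has rank $\#I$, which forces $\#J\geq\#I$. Hall's marriage theorem now gives a bijection that pairs close indices.
\end{proof}

\section{Cones and persistence modules}\label{conesec}

\subsection{From subcomplexes to quotients}\label{quotsec}
For a chain map $\phi\co P\to Q$ of $\kappa$-vector spaces, $\Cone(\phi)_{k+1}=P_k\oplus Q_{k+1}$ and $\partial(x,y)=(-\partial x,\phi x+\partial y)$. The following three facts are immediate from long exact sequences.
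\begin{itemize}
\item[(C1)] If $p\co P\to P'$ and $q\co Q\to Q'$ are quasi-isomorphisms and $q\phi-\phi'p=\partial L+L\partial$, then $(x,y)\mapsto(px,qy+Lx)$ is a quasi-isomorphism $\Cone(\phi)\to\Cone(\phi')$.
\item[(C2)] If $\phi$ is injective on a subcomplex $P_0$, the projection from $\Cone(\phi)$ to $\Cone(P/P_0\to Q/\phi P_0)$ is a quasi-isomorphism.
\item[(C3)] If $\operatorname{coker}\phi$ is acyclic, then $x\mapsto(x,0)$ induces $H_k(\ker\phi)\cong H_{k+1}\Cone(\phi)$.
\end{itemize}
Our complexes will depend on $(s,t)$. In every application the maps commute strictly with the structure maps, and $L$ comes from a single homotopy that is independent of $(s,t)$. So the resulting isomorphisms are isomorphisms of persistence modules.

\begin{prop}\label{quot}
Let $\CP$ be a chain-level filtered matched pair and let $\phi=(\phi^{\downarrow},\phi_{\uparrow})$. Then, as persistence modules,
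\[ \mathbb{H}_k(\CP)_{s,t}\cong H_{k+1}\Cone\big(\cC\xrightarrow{\;\phi\;}B/B_{s,t}\big). \]
\end{prop}

\begin{proof}
Let $B'=(\Ldn\oplus\Lup)\otimes_{\Lambda}\cC$, and let $\iota\co\cC\to B'$ be the diagonal inclusion. The map $\psi=\psi^{\downarrow}\oplus\psi_{\uparrow}\co B\to B'$ is a homotopy equivalence with $\psi\phi\simeq\iota$. So (C1) gives a quasi-isomorphism
\[ \Cone\big(B_{s,t}\oplus\cC\xrightarrow{\;\mathrm{incl}+\phi\;}B\big)\longrightarrow\Cone\big(B_{s,t}\oplus\cC\xrightarrow{\;\psi+\iota\;}B'\big). \]
Apply (C2) on the left with $P_0=B_{s,t}$, and on the right with $P_0=\cC$. The left side becomes the cone in the statement. The right side becomes the cone in (\ref{hkdef}), since $(\mu,\lambda)\mapsto\lambda-\mu$ identifies $(\Ldn\oplus\Lup)/\Lambda$ with $\Lambda_{\updownarrow}$.
\end{proof}

\subsection{The decomposition into blocks}

\begin{proof}[Proof of Theorem \ref{decomp}]
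Split $\cC_{\uparrow}$ and $\cC^{\downarrow}$ orthogonally into two-dimensional complexes and parts $V_{\uparrow},V^{\downarrow}$ with zero differential. Since the latter are orthogonal to the boundaries, they are the homologies, with their norms $\rho_{\uparrow},\rho^{\downarrow}$. Let $r\co H_*(\cC)\to\cC$ be a $\kappa$-linear choice of representing cycles. Then $\phi r$ differs from $\phi_*\co H_*(\cC)\to V^{\downarrow}\oplus V_{\uparrow}$ by a map into the boundaries, that is, by $\partial L$ for a $\kappa$-linear $L$. By Proposition \ref{quot} and (C1), we may compute $\mathbb{H}_*$ from the cone of $\phi_*\co H_*(\cC)\to B/B_{s,t}$. This cone is a direct sum of the following pieces.

A summand $\langle y,\partial y\rangle$ of $\cC_{\uparrow}$ with bar $[a,b)$ has image in $B/B_{s,t}$ with basis the $T^gy$ such that $b-g>t$ and the $T^g\partial y$ such that $a-g>t$. Its homology has as a basis the $T^gy$ with $a-g\leq t<b-g$. This gives (i), and (ii) is symmetric.

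By Theorem \ref{basis}, $H_k(\cC)$ is the direct sum of $tH_k(\cC)$ and the lines $\kappa T^ge_i$, for a doubly-orthogonal basis $\{e_i\}$. The torsion maps to zero and gives the constant summands. Let $(a,b)=(\alpha(e_i),\beta(e_i))$. The image of $T^ge_i$ in the quotient of $V_{\uparrow}$ is nonzero exactly when $a-g>t$, and its image in the quotient of $V^{\downarrow}$ is nonzero exactly when $b-g<-s$. By orthogonality, the nonzero images form $\kappa$-bases of these quotients. So $T^ge_i$ contributes the cone of a diagonal map $\kappa\to\kappa^m$, where $m$ is the number of these two inequalities that hold. This map has a one-dimensional kernel when $m=0$, giving (iii). It is an isomorphism when $m=1$. It has a one-dimensional cokernel when $m=2$, giving (iv) in $\mathbb{H}_{k-1}$.
\end{proof}

\section{The comparison with interlevel persistence}\label{isosec}

\subsection{Cellular filtrations}
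A filtration $Y_{-1}\subset Y_0\subset\cdots\subset Y_n=Y_{n+1}=\cdots=Y$ of a space is \textbf{cellular} if $H_j(Y_k,Y_{k-1})=0$ for $j\neq k$. Its cellular complex has $\Cell_k(Y_{\bullet})=H_k(Y_k,Y_{k-1})$ for $k\geq 0$, and the connecting maps of triples as differentials. We need the basic theorem of cellular homology in a strictly natural form. Write $\bS$ for singular chains, and put
\[ \bZ_k(Y_{\bullet})=\{z\in\bS_k(Y_k,Y_{-1})\mid\partial z\in\bS_{k-1}(Y_{k-1},Y_{-1})\}. \]

\begin{lemma}\label{cell}
For a cellular filtration, the map $z\mapsto[z]$ and the inclusion are quasi-isomorphisms
\[ \Cell(Y_{\bullet})\longleftarrow\bZ(Y_{\bullet})\longrightarrow\bS(Y,Y_{-1}), \]
and they commute with all filtration-preserving maps.
\end{lemma}

\begin{proof}
Both are evidently natural chain maps. By definition,
\[ H_k(\bZ(Y_{\bullet}))=H_k(Y_k,Y_{-1})/\partial H_{k+1}(Y_{k+1},Y_k). \]
The rest is the usual argument \cite[Section V.1]{Dold}. Exact sequences of triples identify this quotient with $H_k(Y_{k+1},Y_{-1})=H_k(Y,Y_{-1})$. They also give $H_k(Y_{k-1},Y_{-1})=0$ for all $k$, so that $H_k(Y_k,Y_{-1})$ maps isomorphically onto the cycles of $\Cell_k(Y_{\bullet})$. Hence the quotient is also $H_k(\Cell(Y_{\bullet}))$.
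\end{proof}

\subsection{Complements of ascending manifolds}
We return to the setting of Section \ref{novsec}. By (M3), the $\bD^{v_0}(p)$ are the open cells of a CW decomposition of $\tX$. Let $K_{\bullet}$ be its filtration by skeleta, with $K_{-1}=\varnothing$. For a Morse pair $(h,w)$ and any $c\in\R$, define a second filtration of $\tX$ by
\[ W^c_k=\tX\setminus\bigcup\{\bA^w(q)\mid h(q)>c,\ |q|>k\}. \]
Along a forward trajectory, either $h$ tends to $-\infty$ or the trajectory converges to a critical point. Hence $W^c_{-1}=\{x\mid\inf_{\gamma(x)}h\leq c\}$, and this set contains $\{h\leq c\}$.

\begin{lemma}\label{morse}
The sets $W^c_k$ are open, and the following hold.
\begin{itemize}
\item[(i)] $W^c_{\bullet}$ is cellular, and $\Cell(W^c_{\bullet})=\CN(h,w)/\CN(h,w)^{\leq c}$. For $c\leq c'$, the inclusion $W^c_{\bullet}\subset W^{c'}_{\bullet}$ induces the projection.
\item[(ii)] $\Cell(K_{\bullet})=\cC$. A diffeomorphism $\Psi$ defining $\Phi_{v_0,w}$ maps $K_{\bullet}$ into $W^c_{\bullet}$, and induces $\Phi_{v_0,w}$ modulo $\CN(h,w)^{\leq c}$.
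\item[(iii)] $W^c_{-1}\cap\{h\geq c\}$ strongly deformation retracts onto $h^{-1}(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\bA^w(q)$ with $h(q)>c$ form a locally finite family, because $h$ is proper and $h\geq h(q)$ on $\bA^w(q)$. By (M1), any point in the closure of $\bA^w(q)$ but not in $\bA^w(q)$ lies in some $\bA^w(q')$ with $h(q')>h(q)$ and $|q'|>|q|$. So $W^c_k$ is open, and $W^c_k\setminus W^c_{k-1}$ is a closed submanifold of it, of codimension $k$. Its components are the cooriented disks $\bA^w(q)$ with $|q|=k$ and $h(q)>c$.

(i) Excising the complement of a tubular neighborhood replaces $(W^c_k,W^c_{k-1})$ by the disjoint union of the pairs $\bA^w(q)\times(\R^k,\R^k\setminus\{0\})$. So the relative homology is concentrated in degree $k$ and has these $q$ as a basis, as does the degree-$k$ part of $\CN(h,w)/\CN(h,w)^{\leq c}$. The coefficient of $q$ in the class of a transverse relative cycle is its intersection number with $\bA^w(q)$. This gives the claim about inclusions. By the Morse--Smale condition, $\Delta_p\setminus\{p\}$ meets only those $\bA^w(q)$ with $|q|<|p|$, so $\Delta_p$ represents $p$. The cellular boundary of $p$ is therefore the class of $\partial\Delta_p$, which is (\ref{novdiff}).

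(ii) By transversality, $\Psi\bD^{v_0}(p)$ misses $\bA^w(q)$ when $|p|<|q|$. Thus $\Psi(K_k)\subset W^c_k$. By the description of coefficients in (i), the induced chain map sends the cell $p$ to the sum (\ref{cont}), with the terms having $h(q)\leq c$ omitted. In particular, taking $w=v_0$ and $\Psi=1$ shows that $p\mapsto p$ is a chain map from $\Cell(K_{\bullet})$ to every such quotient of $\Lup\otimes_{\Lambda}\cC$. As $c$ is arbitrary, $\Cell(K_{\bullet})$ and $\cC$ have the same differential.

(iii) For $x$ in this set and $\tau\in[0,1]$, exactly one point $r(x,\tau)$ of $\gamma(x)$ lies at the level $(1-\tau)h(x)+\tau c$. It belongs to the same set, and we need only check that $r$ is continuous. If $(x_m,\tau_m)\to(x,\tau)$, the points $r(x_m,\tau_m)$ stay in a compact set, and any limit point $y$ has $h(y)=h(r(x,\tau))\geq c$. The second alternative in (M1) would put $x$ in some $\bA^w(q)$ with $h(q)>c$, which is impossible as $x\in W^c_{-1}$. So $y\in\gamma(x)$, and $y=r(x,\tau)$.
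\end{proof}

\subsection{Proof of Theorem \ref{iso}}
Let $W^t_{\bullet}$ be the filtration for $(f,v)$ at $c=t$, and $\widehat{W}^s_{\bullet}$ the one for $(-f,-v)$ at $c=s$. Put $U=W^t_{-1}$ and $\widehat{U}=\widehat{W}^s_{-1}$. Let $\Psi^{\downarrow}$ and $\Psi_{\uparrow}$ be the diffeomorphisms that define $\Phi_{v_0,-v}$ and $\Phi_{v_0,v}$. By Lemmas \ref{cell} and \ref{morse}, they induce the horizontal maps in a strictly commutative diagram
\[ \xymatrix@R=1.6pc{
\Cell(K_{\bullet})\ar[r] & \Cell(\widehat{W}^s_{\bullet})\oplus\Cell(W^t_{\bullet})\\
\bZ(K_{\bullet})\ar[r]\ar[u]\ar[d] & \bZ(\widehat{W}^s_{\bullet})\oplus\bZ(W^t_{\bullet})\ar[u]\ar[d]\\
\bS(\tX)\ar[r] & \bS(\tX,\widehat{U})\oplus\bS(\tX,U)
} \]
which is natural in $(s,t)$ and whose vertical maps are quasi-isomorphisms. The top row is $\phi\co\cC\to B/B_{s,t}$. By Proposition \ref{quot} and (C1), $\mathbb{H}_k(\CP(f))_{s,t}$ is therefore $H_{k+1}$ of the cone of the bottom row. Since $\Psi^{\downarrow}$ and $\Psi_{\uparrow}$ are homotopic to the identity, by homotopies that do not involve $(s,t)$, (C1) allows us to replace the bottom row by the pair of projections.

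That pair has kernel $\bS(\widehat{U}\cap U)$ and cokernel $\bS(\tX)/(\bS(\widehat{U})+\bS(U))$. If $s+t\geq0$, the open sets $\widehat{U}\supset\{f\geq-s\}$ and $U\supset\{f\leq t\}$ cover $\tX$, so the cokernel is acyclic \cite[Proposition 2.21]{Ha}. By (C3),
\[ \mathbb{H}_k(\CP(f))_{s,t}\cong H_k(\widehat{U}\cap U), \]
naturally in $(s,t)$. Finally,
\[ \widehat{U}\cap U=\big(\widehat{U}\cap\{f\leq-s\}\big)\ \cup\ f^{-1}([-s,t])\ \cup\ \big(U\cap\{f\geq t\}\big). \]
The three pieces are closed in $\widehat{U}\cap U$ and overlap only along the levels $-s$ and $t$. Lemma \ref{morse}(iii) retracts the outer two onto these levels. Hence the inclusion $f^{-1}([-s,t])\subset\widehat{U}\cap U$ is a homotopy equivalence, and it too is natural in $(s,t)$. This proves the theorem for $\CP(f)$. The statement for $\CP^{\vee}(f)$ follows from Proposition \ref{dual}. \qed

\appendix

\section{Orientations and duality}\label{orsec}

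Assume that $X$ is oriented; if instead $\operatorname{char}\kappa=2$, all signs below may be ignored. For $w=v$ and $w=v_0$, orient $\bD^{-w}(p)=\bA^w(p)$ so that $T_p\bA^w(p)\oplus T_p\bD^w(p)=T_p\tX$. The coorientations of $\bA^w(p)$ and of $\bA^{-w}(p)=\bD^w(p)$ then satisfy
\begin{equation}\label{coor}
T\bA^w(p)\oplus N\bA^w(p)=T\tX,\qquad N\bD^w(p)\oplus T\bD^w(p)=T\tX.
\end{equation}
Let $\mu\mapsto\bar{\mu}$ be the substitution $T^g\mapsto T^{-g}$, and let the $p_i$ represent the $\Gamma$-orbits of zeros of $w$. The formula
\[ \epsilon_w\Big(\sum\mu_ip_i\Big)\Big(\sum\lambda_ip_i\Big)=\sum\bar{\mu}_i\lambda_i\qquad(\mu_i\in\Ldn,\ \lambda_i\in\Lup) \]
identifies the degree-$k$ chains of $-w$ over $\Ldn$ with the functionals on the degree-$(n-k)$ chains of $w$ over $\Lup$. If linear maps are written as $\kappa$-matrices indexed by all the zeros in $\tX$, this identification turns the adjoint into the transpose.

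The pair $\CP^{\vee}(f)$ of \cite[Section 8.5 and Definition 9.6]{U} has the same $\cC$, $\cC_{\uparrow}$ and $\phi_{\uparrow}$ as $\CP(f)$. Its descending complex $\cC^{\vee}$ consists in degree $k$ of the $\Lup$-linear functionals on the degree-$(n-k)$ part of $\cC_{\uparrow}$, with $\mu\in\Ldn$ acting as $\bar{\mu}$. The differential from degree $k+1$ is $(-1)^{k+1}\partial^*$, and the norm is $\ell^{\vee}(\zeta)=\inf_{x\neq0}\big(\nu_{\uparrow}(\zeta(x))+\ell_{\uparrow}(x)\big)$. The map $\cC\to\cC^{\vee}$ is
\[ \phi^{\vee}=\psi_{\uparrow}^*\circ\epsilon_{v_0}\circ\Phi_{v_0,-v_0}. \]

\begin{prop}\label{dual}
The map $\epsilon_v\co\CN(-f,-v)\to\cC^{\vee}$ is a norm-preserving chain isomorphism, and $\phi^{\vee}\simeq\epsilon_v\circ\Phi_{v_0,-v}$. Consequently $\mathbb{H}_k(\CP^{\vee}(f))\cong\mathbb{H}_k(\CP(f))$.
\end{prop}

\begin{proof}
For $y=\sum\mu_ip_i$, the ultrametric inequality gives
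\[ \ell^{\vee}(\epsilon_vy)\geq\min_i\big(f(p_i)-\nu^{\downarrow}(\mu_i)\big)=\ell^{\downarrow}(y), \]
and evaluating at the $p_i$ gives equality.

Let $x$ lie on a trajectory of $-v$ from $p$ to $q$, where $|p|=n-k$ and $|q|=n-k-1$, and put $u=-v(x)$. Write $T_x\bD^v(p)=\R u\oplus D'$ and $T_x\bA^v(q)=\R(-u)\oplus A'$ as oriented spaces, so that $\dim A'=k$. By (\ref{coor}), the trajectory counts in (\ref{novdiff}) with the sign of $(-u,A',D')$ in $T_x\tX$, and its reverse counts for $-v$ with the sign of $(A',u,D')$. These signs differ by $(-1)^{k+1}$, so $\epsilon_v$ is a chain map.

By (M2), $\psi_{\uparrow}\simeq\Phi_{v,v_0}$. If $\Psi$ defines $\Phi_{v,v_0}$, use $\Psi^{-1}$ to define $\Phi_{-v_0,-v}$. The matrix entries of both maps count the points of $\Psi\bD^v(p)\cap\bA^{v_0}(q)$. By (\ref{coor}), and since $\Psi$ preserves orientation, both count such a point with the sign of $T\bA^{v_0}(q)\oplus T\Psi\bD^v(p)$ in $T\tX$. So the two matrices are transposes, and by (M2),
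\[ \phi^{\vee}\simeq\Phi_{v,v_0}^*\,\epsilon_{v_0}\,\Phi_{v_0,-v_0}=\epsilon_v\,\Phi_{-v_0,-v}\,\Phi_{v_0,-v_0}\simeq\epsilon_v\,\Phi_{v_0,-v}. \]
The last assertion follows from Proposition \ref{quot} and (C1).
\end{proof}

\end{document}
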